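\documentclass[11pt]{article}
\usepackage[top=3cm,left=2.5cm,right=2.5cm,bottom=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,float,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}

\title{Solving Mastermind in $r$ Rounds: the Exact Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Mastermind with $n$ positions and $n$ colours when the queries are asked in $r$
rounds. For every fixed $r$ we show that the number of queries needed to recover the codeword
with high probability has a sharp threshold at
\[
 2r\,(2h\,r!)^{-1/r}\; n(\log n)^{1/r},
\]
where $h=1.3048\ldots$ is the entropy of the Poisson distribution of mean one. The threshold is
the same for Permutation Mastermind and for the classical game, with or without white pegs. For
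Permutation Mastermind we also show that the worst-case complexity is
$\Theta(n(\log n)^{1/r})$. This extends the static $O(n\log n)$ bound of Larcher, Martinsson and
Steger, and with two rounds it already improves the $O(n\log n)$ bound for fully adaptive
strategies.
\end{abstract}

\section{Introduction}

In Mastermind, \emph{Codemaker} hides a word of length $n$ over $k$ colours and
\emph{Codebreaker} tries to identify it by querying other words. The answer to a query is the
number of positions in which it agrees with the codeword (black pegs), possibly together with
the number of further agreements obtainable by rearranging it (white pegs). Knuth~\cite{Knuth}
solved the commercial game. Chv\'atal~\cite{Chvatal}, extending work of Erd\H{o}s and
R\'enyi~\cite{ER} on coin weighing, showed that for $k\le n^{1-\varepsilon}$ random queries are
optimal up to a constant factor, so that adaptivity is of little use in this range.

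The situation changes at $k=n$, the case treated here. We consider three games:
\begin{enumerate}[label=(\roman*)]
\item \emph{Permutation Mastermind}, where the codeword and all queries are permutations;
\item \emph{classical Mastermind} with black pegs only, where colours may be repeated;
\item classical Mastermind with black and white pegs.
\end{enumerate}

For the classical game, Doerr, Doerr, Sp\"ohel and Thomas~\cite{DDST} proved that
$\Theta(n\log n)$ queries are needed if all are chosen in advance (the \emph{static} setting),
while $O(n\log\log n)$ adaptive queries suffice. Martinsson and Su~\cite{MS} reached the optimal
adaptive bound $O(n)$, and Martinsson~\cite{Martinsson} made it deterministic.

For Static Permutation Mastermind, Glazik, J\"ager, Schiemann and Srivastav~\cite{GJSS} proved
a lower bound of $\Omega(n\log n)$, and Larcher, Martinsson and Steger~\cite{LMS} matched it
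with $28n\log n$ random queries. The best adaptive bound that we know of in the literature is
also $O(n\log n)$~\cite{KT,EGSS}. An optimal adaptive strategy is announced
in~\cite{Martinsson}, but we are not aware that it has appeared, and the recent
paper~\cite{Sub} still lists the gap between $\Omega(n)$ and $O(n\log n)$.

These results concern the two extremes of adaptivity, and they leave the leading constants
open. We determine what each additional round of adaptivity is worth, including the constant.
(Rounds have been studied by Prabhu and Woodruff~\cite{PW} for a different game, with many
codewords.) In an \emph{$r$-round strategy}, Codebreaker submits at most $r$ batches of queries
and then names a codeword. Both the size and the content of a batch may depend on the answers
to earlier batches. Logarithms are natural. Put
\[
 h=1+\frac1e\sum_{j\ge2}\frac{\log j!}{j!}=1.3048\ldots
 \qquad\text{and}\qquad
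 c_r=\frac{2r}{(2h\,r!)^{1/r}} .
\]
Thus $c_1=0.766\ldots$, $c_2=1.750\ldots$, $c_3=2.398\ldots$, and $c_r\to2e$.

\begin{theorem}\label{thm:main}
Fix $r\ge1$ and $c>0$. In each of the three games, consider $r$-round strategies that never ask
more than $c\,n(\log n)^{1/r}$ queries.
\begin{enumerate}[label=(\roman*)]
\item If $c>c_r$, some such strategy recovers a $1-o(1)$ fraction of all codewords.
\item If $c<c_r$ and $n$ is large, every such strategy recovers less than a $1/n$ fraction of
all codewords.
\end{enumerate}
\end{theorem}

Relabelling the colours at random (separately at each position in the classical game) turns (i)
into a randomised strategy that succeeds with probability $1-o(1)$ on \emph{every} codeword. By
averaging, (ii) also holds for randomised strategies. So the randomised $r$-round complexity,
for any fixed error probability in $(0,1)$, is $(c_r+o(1))\,n(\log n)^{1/r}$. If no error is
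allowed, we lose only an absolute constant factor.

\begin{theorem}\label{thm:worst}
There is an absolute constant $C$ such that, for every fixed $r$ and all large $n$, a
deterministic $r$-round strategy recovers every codeword of Permutation Mastermind with
$C\,n(\log n)^{1/r}$ queries.
\end{theorem}

The case $r=1$ of Theorem~\ref{thm:worst} is the theorem of~\cite{LMS}. We do not determine the
worst-case constant, and our decoders use exhaustive search. Table~\ref{tab} compares the
bounds.

The formula arises as follows. Say that a position has \emph{level} $\lambda$ if about
$ne^{-\lambda}$ colours remain plausible for it. In the first round each answer is nearly
Poisson and carries $h$ nats. Later, the positions of level at most $\lambda$ contribute a
variance of at most about $e^{\lambda}$ to an answer, so together they gain at most about
$\lambda/2$ nats per query. These constraints can be met for all $\lambda$ at once, as on a
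multiple access channel~\cite{CT}. It therefore pays to keep the positions at very different
levels, and the best profile is an iterated integral, which produces the factor $r!$. The idea
of shrinking the colour sets in stages is from~\cite{DDST}, and that of serving different
stages in the same query is from~\cite{MS}.

\begin{table}[H]
\centering
\begin{tabular}{l|c|c}
 & Earlier bound & This paper\\ \hline
All three games, static, randomised & $O(n\log n)$ & $(h^{-1}+o(1))\,n\log n$\\
All three games, $r$ rounds, randomised & $O(n\log n)$ & $(c_r+o(1))\,n(\log n)^{1/r}$\\ \hline
Permutation, $r$ rounds, worst case & $O(n\log n)$ & $\Theta(n(\log n)^{1/r})$\\
Permutation, adaptive, worst case & $O(n\log n)$ & at most $n(\log n)^{o(1)}$
\end{tabular}
\caption{Bounds for $n$ positions, $n$ colours and fixed $r$. For the earlier ones
see~\cite{DDST,LMS,KT,EGSS}.\label{tab}}
\end{table}

\section{Proof of the Lower Bound}

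Throughout the paper $r$ is fixed, $n$ is large and $g=(\log n)^{1/r}$. Note that
$\log\log n=o(g)$. A \emph{cell} is a pair $(x,y)\in\{0,\dots,n-1\}^2$, where the \emph{row}
$x$ is a position and the \emph{column} $y$ is a colour. Rows and columns are called
\emph{lines}. A word is a set of $n$ cells, one in each row, so the query $q$ receives
$|q\cap\sigma|$ black pegs when the codeword is $\sigma$. We write $H$ for entropy, and omit
rounding where it is harmless.

Consider a deterministic strategy with at most $cng$ queries that recovers at least a $1/n$
fraction of the codewords. Let $T_i$ be the size of round $i$ and let $Y_i$ be the vector of
its black-peg answers. We add to $Y_1$ the multiset of colours of the codeword. White pegs are
then redundant, so the queries of round $i$ are determined by $Y_{<i}=(Y_1,\dots,Y_{i-1})$.

\begin{lemma}\label{lem:family}
There is a set $F$ of at least $n^ne^{-O(n)}$ codewords, all recovered by the strategy, on
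which $T_1,\dots,T_r$ are constant and $Y_1$ takes at most $\exp(hT_1+o(ng))$ values.
\end{lemma}

For the rest of this section $\sigma$ is uniform on $F$, and $\gamma_i=T_i/(ng)$. The
\emph{level} of a cell $e$ after round $i$ is
\[
 \Lambda_i(e)=\log\bigl(1+n\Pr[e\in\sigma\mid Y_{\le i}]\bigr).
\]
Let $e^*$ be the cell of $\sigma$ in a uniformly random row, and put
$X_i=\Lambda_i(e^*)/g^i\ge 0$. Since $Y_{\le r}$ determines $\sigma$ within $F$, we have
$X_r\ge1$. The next lemma limits how fast levels can grow.

\begin{lemma}\label{lem:levels}
We have $\E X_1\le h\gamma_1+o(1)$. For $2\le i\le r$ and fixed $z_1,\dots,z_{i-1}\ge0$,
\[
 \E\bigl[X_i\,;\ X_1\le z_1,\dots,X_{i-1}\le z_{i-1}\bigr]\le \tfrac12\gamma_iz_{i-1}+o(1).
\]
\end{lemma}

We first deduce the lower bound from these two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose that a strategy as above exists for infinitely many $n$. Along a subsequence each
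$\gamma_i$ converges, and $(X_1,\dots,X_r)$ converges in distribution in $[0,\infty]^r$. We keep
the same names for the limits, so $\sum_i\gamma_i\le c$ and $X_r\ge1$.

By lower semicontinuity, $\E X_1\le h\gamma_1$ and
$\E[X_i;\,X_j<z_j\text{ for all }j<i]\le\gamma_iz_{i-1}/2$. By induction, every $X_i$ is almost
surely finite. Letting $z_j\to\infty$ for $j<i-1$ and $z_{i-1}\downarrow z$ gives
\[
 \E[X_i\,;\,X_{i-1}\le z]\le\gamma_iz/2\qquad(z\ge0).
\]
Let $Q_i$ be the quantile function of $X_i$, and let $0<u<1$. The event
$\{X_{i-1}\le Q_{i-1}(u)\}$ has probability at least $u$. Hence
\[
 \int_0^uQ_i(v)\,dv\le\frac{\gamma_i}{2}\,Q_{i-1}(u).
\]
Starting from $Q_r\ge1$, downward induction gives
$Q_i(u)\prod_{j>i}(\gamma_j/2)\ge u^{r-i}/(r-i)!$. We integrate the case $i=1$ and use
$\int_0^1Q_1\le h\gamma_1$ to obtain $\gamma_1\cdots\gamma_r\ge2^{r-1}/(h\,r!)$. The AM--GM
inequality now yields $c\ge r(\gamma_1\cdots\gamma_r)^{1/r}\ge c_r$.
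\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:family}]
We use the blowing-up argument of Ahlswede, G\'acs and K\"orner~\cite{AGK}. Take a codeword
uniformly among all codewords, and let $B$ be its vector of black-peg answers in round one.
Each coordinate of $B$ converges in law to a Poisson variable of mean one, and equals $j$ with
probability at most $1/j!$. Hence $H(B)\le(h+o(1))T_1$.

Let $G_0$ be the set of codewords whose value of $B$ has probability at least $e^{-H(B)-1}$. On
$G_0$ the vector $B$ takes at most $e^{H(B)+1}$ values. By Markov's inequality, $G_0$ has
probability at least $1/(H(B)+1)\ge n^{-2}$.

The Hamming distance $D$ from the random codeword to $G_0$ satisfies
$\Pr[|D-\E D|\ge t]\le2e^{-\Omega(t^2/n)}$; see~\cite{Maurey} for permutations and~\cite{McD}
for words. So the set $G=\{D\le n^{2/3}\}$ has probability $1-e^{-\Omega(n^{1/3})}$. On $G$,
the value of $B$ is determined by its value on a nearest element of $G_0$ and a list of at most
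$2n^{2/3}$ cells to be removed or added. As there are at most $4^n$ multisets of colours, $Y_1$
takes at most $\exp(hT_1+o(ng))$ values on $G$.

Finally, $(T_1,\dots,T_r)$ takes $n^{O(1)}$ values. Let $F$ consist of the recovered codewords
in $G$ that have the most frequent one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
Given $Y_{\le i}$, the numbers $e^{\Lambda_i(e)}/(2n)$ form a probability distribution on the
cells $e$ of each row. By Gibbs' inequality,
\[
 n\log n-O(n)\le H(\sigma)\le H(Y_1)+n\log(2n)-n\,\E\Lambda_1(e^*),
\]
and the first assertion follows from Lemma~\ref{lem:family}.

Now fix $i\ge2$. For $2\le j\le i$, let $S_j$ be the set of cells $e$ with
$\Lambda_{l}(e)\le z_{l}g^{l}$ for all $l<j$. Then $S_j$ is determined by $Y_{<j}$, and
$S_2\supseteq\dots\supseteq S_i$. Let $\widetilde Y_j$ be the vector of the numbers
$|q\cap\sigma\cap S_j|$, where $q$ runs over the queries of round $j$.

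\begin{claim}\label{clm:half}
$H(\widetilde Y_j\mid Y_{<j})\le\frac12T_jz_{j-1}g^{j-1}+o(ng^2)$.
\end{claim}

\begin{proof}
We subsample, as in Maurey's empirical method~\cite{Pisier}. Put $V=\exp(z_{j-1}g^{j-1})$ and
$M=\lceil\log n\rceil$. Given $Y_{<j}$, each cell of $S_j$ lies in $\sigma$ with probability at
most $V/n$. Thus a coordinate $a=|q\cap\sigma\cap S_j|$ of $\widetilde Y_j$ has $\E a\le V$.

Select each row independently with probability $1/M$, and let $\sigma'$ be the part of $\sigma$
in the selected rows. Then $H(\sigma')\le n\log 2+(n/M)\log n\le2n$. The integer
$\hat a=M|q\cap\sigma'\cap S_j|$ is determined by $Y_{<j}$ and $\sigma'$, and
$\E(a-\hat a)^2=(M-1)\E a\le MV$. An integer variable with second moment at most $w$ has
entropy at most $\frac12\log(2\pi e(w+\frac1{12}))$, see~\cite{CT}. Therefore
\[
 H(\widetilde Y_j\mid Y_{<j})\le2n+T_j\bigl(\tfrac12\log V+O(\log\log n)\bigr).\qedhere
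\]
\end{proof}

Let $\omega=\sigma\setminus S_i$. For $2\le j\le i$ we have
$\sigma\setminus S_j=\omega\setminus S_j$, so $Y_j$ is determined by $\omega$, $Y_{<j}$ and
$\widetilde Y_j$. By the chain rule,
\[
 H(\sigma)\le H(\omega)+H(Y_1)+\sum_{j=2}^iH(\widetilde Y_j\mid Y_{<j})
 +H(\sigma\mid\omega,Y_{\le i}).
\]
The first term on the right is at most $n\log2+\E|\omega|\log n$. By Claim~\ref{clm:half}, the
middle terms add up to at most $\frac12\gamma_iz_{i-1}ng^i+o(ng^i)$. Since $\omega$ determines
the rows of $\sigma\cap S_i$, Gibbs' inequality bounds the last term by
$\E\sum_{e\in\sigma\cap S_i}(\log(2n)-\Lambda_i(e))$. Comparing with
$H(\sigma)\ge n\log n-O(n)$, we get
\[
 \E\sum_{e\in\sigma\cap S_i}\Lambda_i(e)\le\tfrac12\gamma_iz_{i-1}ng^i+o(ng^i).
\]
Dividing by $ng^i$ gives the second assertion.
\end{proof}

\section{Proof of the Upper Bounds}

We ignore white pegs. Apart from a few extra queries in the static classical game, all our
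queries are permutations. A codeword is \emph{admissible} if no colour occurs in it more than
$\log n$ times. All permutations and almost all words are admissible. The cells of the codeword
are called \emph{hits}. The \emph{degree} of a set of cells is the largest number of its cells
in one line.

Let $\ell$ be a power of two. An \emph{$\ell$-segment} is a nonempty set of the form
\[
 \{(x,\,x+d\bmod n):\ j\ell\le x<\min\{(j+1)\ell,n\}\},\qquad j,d\in\mathbb Z_{\ge0}.
\]
The $\ell$-segments partition the cells, and this partition becomes finer as $\ell$ decreases.
Codebreaker will locate the hits in shorter and shorter segments.

The first round uses a slightly different partition. A \emph{core} with parameters $K,b$ is a
cyclic interval $I\subseteq\mathbb Z_n$ of length $Kb$, cut into intervals $I_1,\dots,I_K$ of
length $b$. We number the elements of each $I_j$ from $0$ to $b-1$. For $d\in\mathbb Z_b$, the
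\emph{piece} $P(j,j',d)$ is the set of cells of $I_j\times I_{j'}$ whose column number minus
row number is $d$ modulo $b$. A \emph{band} consists of all pieces with a given $j$, or of all
pieces with a given $j'$. For a permutation $\pi$ of $[K]$ and $d_1,\dots,d_K\in\mathbb Z_b$,
the pieces $P(j,\pi(j),d_j)$ and the cells $(x,x)$ with $x\notin I$ form a permutation, which
we call a \emph{block query}.

Let $b^*$ be the least power of two with $b^*\ge b$. The \emph{hull} of a family of pieces is
the union of the $b^*$-segments that meet it. A piece meets at most six such segments, and
these stay within distance $2b$ of its rows and columns. Hence
\begin{equation}\label{eq:hull}
 \text{a family with at most $D$ pieces in each band has a hull of degree $O(D)$.}
\end{equation}

We need three lemmas. The first extracts $h$ nats from each static query. Call a $K\times K$
matrix $A$ of nonnegative integers \emph{tame} if its line sums are at most $\log K$, its total
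is within $K^{2/3}$ of $K$, and $\sum A_{jj'}(A_{jj'}-1)\le K^{2/3}$. For a permutation $\pi$
write $A(\pi)=\sum_jA_{j\pi(j)}$.

\begin{lemma}\label{lem:rate}
Fix $\varepsilon,\rho>0$ and let $K\to\infty$. Let $A$ be tame, and let $\pi_1,\dots,\pi_m$ be
independent uniform permutations of $[K]$, where $m=(1+\varepsilon)K\log K/h$. With probability
$1-o(1)$, uniformly in $A$, every tame $A'$ with $A'(\pi_t)=A(\pi_t)$ for all $t$ satisfies
$|\supp A\setminus\supp A'|\le\rho K$.
\end{lemma}

The second is wasteful by a constant factor, but it never misses a hit.

\begin{lemma}\label{lem:list}
Let $\log^2n\le K\le\sqrt n$ and $b=\lfloor n/K\rfloor$. There are $300\,n\log K$ permutations
whose answers, for every admissible codeword $\sigma$, determine a union of $b^*$-segments that
contains $\sigma$ and has degree $O(b\log n)$.
\end{lemma}

The third describes all later rounds.

\begin{lemma}\label{lem:refine}
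Fix an integer $U\ge0$, $\varepsilon>0$ and $\mu\in(0,1]$. Let $\ell_0\ge\dots\ge\ell_U$ be
powers of two. Let $S_0,\dots,S_U$ be disjoint sets of cells, where $S_u$ is a union of
$\ell_u$-segments, called the segments of \emph{class} $u$, and has degree at most $\Delta_u$.
Assume that all the numbers $\lambda_u=\log(n/\Delta_u)$ and $\lambda'_u=\log(n/\ell_u)$ grow
faster than $\log\log n$. Let $\mathcal C$ be the set of admissible codewords that are
contained in $\bigcup_uS_u$ and have at most $\mu n$ hits in each $S_u$. Suppose that $T\ge n$
and
\begin{equation}\label{eq:mac}
 \tfrac12T\lambda_u\ge(1+\varepsilon)\,\mu n\sum_{v\le u}\lambda'_v\qquad(0\le u\le U).
\end{equation}
Then there is a random list of $T$ permutations such that, for each $\sigma\in\mathcal C$, with
probability $1-o(1)$ every $\tau\in\mathcal C$ with the same answers has the same number of
hits as $\sigma$ in every segment of every class. If \eqref{eq:mac} holds with its right side
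doubled, then one list has this property for all $\sigma\in\mathcal C$.
\end{lemma}

We postpone the proofs of the lemmas and show how the theorems follow. In
Theorem~\ref{thm:main}(i) it is enough to give a randomised strategy that recovers a uniformly
random codeword with probability $1-o(1)$, since its random choices can then be fixed.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) for $r=1$]
Ask $m=(1+\varepsilon)n\log n/h$ uniformly random permutations. An admissible codeword is a
tame $n\times n$ matrix. So for any fixed $\rho>0$, Lemma~\ref{lem:rate} excludes with
probability $1-o(1)$ all admissible $\tau$ that differ from $\sigma$ in more than $\rho n$
positions. It remains to exclude those that differ in $s$ positions, $1\le s\le\rho n$. As
in~\cite{LMS}, we treat each $s$ separately.

In the permutation game there are at most $n^s$ such $\tau$. Take $\rho=1/50$. A random query
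contains exactly one of the $2s$ cells of $\sigma\triangle\tau$ with probability at least
$2s/n-4s^2/(n(n-1))\ge1.9s/n$, and it then distinguishes $\sigma$ from $\tau$. As $1.9/h>1.4$,
the failure probability is at most $\sum_{s\ge1}n^{s-1.4s}=o(1)$.

In the classical game we add $\varepsilon\log n$ independent \emph{sweeps}. A sweep consists of
$n$ queries in which the positions run through all colours, in independent random orders. If a
sweep does not distinguish $\sigma$ from $\tau$, then each cell of $\tau\setminus\sigma$ lies
in one of the at most $s$ queries that meet $\sigma\setminus\tau$. Given those queries, this
has probability at most $(s/(n-1))^s\le(2\rho)^s$. There are at most $n^{2s}$ choices of
$\tau$, so it suffices to take $\rho$ with $\varepsilon\log(1/(2\rho))\ge3$.

In both games Codebreaker names any admissible codeword consistent with the answers. Since
$\varepsilon$ is arbitrary and $c_1=1/h$, we are done.
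\end{proof}

Now let $r\ge2$. Given $\beta>0$ and an integer $U\ge2$, define the \emph{profile}
\[
 a_i(u)=\Bigl(\frac\beta U\Bigr)^{r-i}\binom{u+r-i}{r-i}\qquad(1\le i\le r,\ 0\le u\le U).
\]
It is positive and nondecreasing in $u$, and it satisfies
\begin{equation}\label{eq:profile}
 a_r(u)=1,\qquad\frac1U\sum_{v\le u}a_i(v)=\frac{a_{i-1}(u)}\beta .
\end{equation}
Fix $\varepsilon\in(0,1)$ and put $\mu=(1+\varepsilon)/U$. For $i\ge2$, let $\ell_{i,u}$ be the
largest power of two not exceeding $n\exp(-a_i(u)g^i)$. In particular $\ell_{r,u}=1$.

For $1\le i<r$, we say that Codebreaker is \emph{in state $i$} if they know disjoint sets
$S_0,\dots,S_U$ whose union contains the admissible codeword $\sigma$, such that each $S_u$
\begin{enumerate}[label=(\alph*)]
\item is a union of $\ell_{i+1,u}$-segments,
\item has degree at most $n\exp(-(a_i(u)-o(1))g^i)$, and
\item contains at most $\mu n$ hits.
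\end{enumerate}

\begin{claim}\label{clm:rounds}
From state $1$, the codeword is recovered with probability $1-o(1)$ in $r-1$ rounds of
$(1+\varepsilon)^3(2/\beta)ng$ queries each. With twice as many queries it is recovered
deterministically.
\end{claim}

\begin{proof}
In state $i-1$, apply Lemma~\ref{lem:refine} with $\ell_u=\ell_{i,u}$. Condition~\eqref{eq:mac}
follows from~\eqref{eq:profile} and (b). Codebreaker picks any consistent
$\tau\in\mathcal C$ and keeps only the segments hit by $\tau$, which are those hit by $\sigma$.
By admissibility, the new set $S_u$ has degree at most $2\ell_{i,u}\log n$. If $i<r$, this is
state $i$. If $i=r$, the segments are single cells and $\sigma$ is known.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) for $r\ge2$]
Take $\beta=(2h\,r!)^{1/r}$. We show how to reach state $1$ in one round.

\emph{The queries.} We first ask the queries of Lemma~\ref{lem:list} with
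$K=\exp(a_1(0)g)$. They give a set $L_0\supseteq\sigma$.

For $1\le u\le U$, let $K_u$ be the least power of two that is at least $\exp(a_1(u)g)$. Let
$n'=n-n^{o(1)}$ be the largest multiple of $UK_U$ not exceeding $n$. Regard
$I=\{0,\dots,n'-1\}$ as a core with parameters $K_u$ and $b_u=n'/K_u$, and note that $U$
divides $b_u$. For each $d\in\mathbb Z_{b_u}$ with $d\equiv u\pmod U$, the $K_u^2$ pieces
$P(j,j',d)$ form a \emph{group}. A cell $(x,y)$ in such a group has $y-x\equiv u\pmod U$, and
the groups for $u=1,\dots,U$ partition $I\times I$.

For each group we ask $(1+\varepsilon)K_u\log K_u/h$ block queries, with all $d_j$ equal to $d$
and with independent uniform $\pi$. Let $A$ be the $K_u\times K_u$ matrix that counts the hits
in the pieces of the group. With probability $1-o(1)$ the codeword has no fixed point outside
$I$, and then all answers are of the form $A(\pi)$. We may therefore analyse the experiment in
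which the answers are exactly these values.

For each group Codebreaker picks a tame matrix $A'$ consistent with the answers, if there is
one, and marks the pieces in $\supp A'$. Let $L_u$ be the hull of the marked pieces in the
groups with index $u$. By~\eqref{eq:hull}, it has degree $O(b_u\log K_u)$. The sets
$S_u=L_u\setminus\bigcup_{v>u}L_v$, for $0\le u\le U$, are disjoint, cover $\sigma$, and
satisfy (a) and (b). It remains to check (c).

\emph{The matrices are tame.} In both games a given cell is a hit with probability $1/n$, and
$t$ given cells are all hits with probability at most $(n-t)!/n!$. So the number $N$ of hits in
any fixed set of cells has variance $O(\E N)$. The total of $A$ has mean $K_u-o(1)$. A line sum
of $A$ is at least $t$ with probability at most $\binom nt(n-t)!/n!=1/t!$. Also
$\E\sum A_{jj'}(A_{jj'}-1)\le2$. Hence each $A$ is tame with probability $1-o(1)$.

\emph{The hits in $S_0$.} Fix $\rho>0$. By Lemma~\ref{lem:rate}, with probability $1-o(1)$ a
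given group has at most $\rho K_u+K_u^{2/3}$ hits in unmarked pieces. By Cauchy--Schwarz, the
complementary event contributes $o(K_u)$ to the expected number of such hits. Summing over the
groups, and adding the $n^{o(1)}$ hits outside $I\times I$, we expect at most $(\rho+o(1))n$
hits in $S_0$. As $\rho$ is arbitrary, $S_0$ has $o(n)$ hits with probability $1-o(1)$.

\emph{The hits in $S_u$ for $u\ge1$.} Every cell $(x,y)$ of $L_u$ satisfies
$y-x\equiv u\pmod U$, unless its segment passes from column $n-1$ to column $0$. The
exceptional cells lie in $O(b_u)$ columns, so they include $O(b_u\log n)=o(n)$ hits. By the
variance bound, $n/U+o(n)$ hits satisfy the congruence with probability $1-o(1)$. This
proves (c).

\emph{The cost.} Together with Claim~\ref{clm:rounds}, the number of queries divided by $ng$ is
at most
\[
 300\,a_1(0)+\frac{1+\varepsilon}{hU}\sum_{u=1}^Ua_1(u)
 +(1+\varepsilon)^3\,\frac{2(r-1)}\beta+o(1).
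\]
As $U\to\infty$, we have $a_1(0)\to0$ and $\frac1U\sum_ua_1(u)\to\beta^{r-1}/r!=2h/\beta$. So
for large $U$ and small $\varepsilon$ the total is arbitrarily close to $2r/\beta=c_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
For $r=1$, $28n\log n$ queries suffice by~\cite{LMS}. For $r\ge2$ take
$\beta=((r-1)!)^{1/(r-1)}\ge(r-1)/e$. Then $a_1(U)\to1$ as $U\to\infty$, and we fix $U$ with
$a_1(U)\le2$. In round one we apply Lemma~\ref{lem:list} with $K=e^{2g}$, at a cost of $600ng$
queries. We divide the row intervals of the $b^*$-segments into $U+1$ nearly equal families,
and split the resulting set of cells into $S_0,\dots,S_U$ accordingly. Each row has exactly one
hit, so this is state $1$. By Claim~\ref{clm:rounds}, the remaining rounds need at most
$4e(1+\varepsilon)^3ng$ queries in total.
\end{proof}

We are left with the three lemmas. The first two use a standard Poisson approximation.

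\begin{claim}\label{clm:poisson}
Let $W,W'$ be nonnegative $K\times K$ matrices with $W+W'\le1$ entrywise, with line sums
$o(K)$, and with totals $\theta K,\theta'K\le2K$. Choose a uniform permutation $\pi$. Then
independently for each $j$, call $j$ red with probability $W_{j\pi(j)}$ and blue with
probability $W'_{j\pi(j)}$. The numbers of red and blue indices are, jointly, within total
variation distance $o(1)$ of independent Poisson variables with means $\theta$ and $\theta'$.
\end{claim}

\begin{proof}
The mixed factorial moment of order $(t,t')$ is $(K-t-t')!/K!$ times a sum of products of $t$
entries of $W$ and $t'$ entries of $W'$, no two in a common line. Dropping the last restriction
changes the sum by $o(K^{t+t'})$. So the moment is $\theta^t\theta'^{\,t'}+o(1)$, and the
method of moments applies along any subsequence on which $\theta$ and $\theta'$ converge.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
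We use an information density argument, as is customary in group testing and pooled data
problems; compare~\cite{SC}. Let $p_\theta$ be the Poisson distribution of mean $\theta$ and
$h(\theta)$ its entropy. For $N\sim p_\theta$ we have $h'(\theta)=\E\log((N+1)/\theta)$, and so
\[
 h''(\theta)=\E\log\frac{N+2}{N+1}-\frac1\theta\le\E\frac1{N+1}-\frac1\theta<0 .
\]
Hence $h(\theta)\ge\theta h$ for $\theta\le1$. Put
$\eta=\varepsilon\rho h/(2(1+\varepsilon))$ and
$\varphi_\theta(j)=\min\{M,-\log p_\theta(j)\}$. Here $M$ is a constant, chosen so that
$\E\varphi_\theta(N)\ge h(\theta)-\eta/4$ for all $\theta\in[\rho,2]$.

Fix $R\subseteq\supp A$ of size $\theta K>\rho K$, so that $\theta\le1+o(1)$. There are at most
$4^K$ choices for $R$. Let $N_t$ be the number of entries of $R$ used by $\pi_t$, and let
$\mathcal E_R$ be the event
\[
 \sum_t\varphi_\theta(N_t)\ge m(\theta h-\eta).
\]
By Claim~\ref{clm:poisson}, each summand has mean at least $\theta h-\eta/2$. By Hoeffding's
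inequality, $\mathcal E_R$ fails with probability $e^{-\Omega(m)}$. As $m/K\to\infty$, all the
events $\mathcal E_R$ hold with probability $1-o(1)$.

Now let $A'$ be tame with $\supp A\setminus\supp A'=R$, and put
$B=\supp A'\setminus\supp A$. Tameness gives $|B|=\theta K+O(K^{2/3})$. The matrix $A'$ is
determined by $R$, $B$ and its at most $K^{2/3}$ entries larger than one. So for each $R$ there
are at most $\exp((\theta+o(1))K\log K)$ choices of $A'$.

With probability $1-o(1)$, the permutation $\pi_t$ avoids all entries of $A$ and $A'$ larger
than one. In that case $A(\pi_t)=A'(\pi_t)$ means that $\pi_t$ uses equally many entries of $R$
and of $B$. With $\theta'=|B|/K$, Claim~\ref{clm:poisson} gives
\[
 \E\bigl[e^{\varphi_\theta(N_t)};\,A(\pi_t)=A'(\pi_t)\bigr]
 \le\sum_je^{\varphi_\theta(j)}p_\theta(j)p_{\theta'}(j)+o(1)\le1+o(1).
\]
By independence and Markov's inequality, the probability that $\mathcal E_R$ holds and all $m$
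answers agree is at most $\exp(-m(\theta h-\eta-o(1)))$. Summing over $A'$ and $R$ leaves at
most $4^K\exp(-(\varepsilon\rho/2-o(1))K\log K)=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Since $n-Kb<K$, there are three cores with parameters $K,b$ whose complements are disjoint.
Every cell lies in $I\times I$ for one of them. It therefore suffices to cover the hits in
$I\times I$, for one core $I$, using $100n\log K$ queries.

Call a set $Z$ of pieces \emph{light} if it has at most $2Kb$ pieces in total and at most
$2b\log n$ in each band. Put $\theta=|Z|/(Kb)\le2$, and let $N$ be the number of pieces of $Z$
in a uniformly random block query. Apply Claim~\ref{clm:poisson} with $W'=0$ and with $W_{jj'}$
the fraction of the pieces $P(j,j',\cdot)$ that lie in $Z$. It gives $\Pr[N=0]\ge1/10$, and
also $\Pr[N=1]\ge\theta/10$ if $\theta\ge1/2$. For $\theta<1/2$ the latter bound follows from
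\[
 \Pr[N=1]\ge\E N-\E N(N-1)\ge\theta-\theta^2K/(K-1).
\]
There are at most $K^{3n}$ light sets, and at most $\binom{K^2b}{s}\le K^{3s}$ of size
$s\ge b$. A union bound shows that some $100n\log K$ block queries have both of the following
properties:
\begin{enumerate}[label=(\roman*)]
\item every light set is avoided by some query;
\item every light set of size at least $b$ has exactly one piece in some query.
\end{enumerate}

As in coding theory~\cite{Di}, call $Z$ a \emph{stopping set} if no query contains exactly one
of its pieces. Unions of stopping sets are stopping sets. Let $Z^*$ be the union of all
stopping sets of size less than $b$. Then $|Z^*|<b$. Otherwise, adding these sets one at a
time, we would reach a stopping set with size in $[b,2b)$, which is light and contradicts (ii).

Let $\sigma,\tau$ be admissible codewords with the same answers, and let $Z$ be the set of
pieces in which their numbers of hits differ. This set is light. By (i), $\sigma$ and $\tau$
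have equally many fixed points outside $I$. It follows that $Z$ is a stopping set. By (ii) we
have $|Z|<b$, and so $Z\subseteq Z^*$.

Codebreaker picks any consistent admissible $\tau$. The pieces hit by $\tau$, together with
$Z^*$, include all pieces hit by $\sigma$, and at most $b\log n+b$ of them lie in any band.
By~\eqref{eq:hull}, their hull is the required set.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:refine}]
Put $\delta=\log^{-4}n$ and $s=n/\log^2n$. Class $u$ has at most
$N_u=\Delta_u\lceil n/\ell_u\rceil$ segments, and we pad it to exactly $N_u$ with empty
dummies. Let $M_u=\lfloor\delta n/\ell_u\rfloor$, so that
\begin{equation}\label{eq:ratio}
 \frac{\delta}{4\Delta_u}\le\frac{M_u}{N_u}\le\frac\delta{\Delta_u}.
\end{equation}

The $T$ queries are generated independently, each as follows. For $u=0,\dots,U$ in this order,
make $M_u$ independent uniform draws from class $u$. A drawn segment is \emph{accepted} if it
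shares no line with a previously accepted one. Then keep each accepted segment independently
with probability $1/2$.

The kept segments form a matching of size $o(n)$. Since $\bigcup_uS_u$ has degree $o(n)$,
Hall's theorem lets us complete this matching to a permutation using only cells outside
$\bigcup_uS_u$. For a codeword in $\mathcal C$, the answer is its number of hits in the kept
segments.

For $\sigma,\tau\in\mathcal C$, let $w$ be the difference of their vectors of hit counts,
indexed by the segments of all classes. Call a segment \emph{useful} if $w$ is nonzero on it.
Suppose that $J$ useful segments are accepted. The Littlewood--Offord inequality of
Erd\H{o}s~\cite{Erdos} says that the two answers then coincide with probability at most
$2^{-J}\binom J{\lfloor J/2\rfloor}$. This is at most $(J+1)^{-1/2}$, and at most $1/2$ if
$J\ge1$.

\begin{claim}\label{clm:large}
If class $u$ has at least $s$ useful segments, then one query gives equal answers with
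probability at most $\exp(-(1-o(1))\lambda_u/2)$.
\end{claim}

\begin{proof}
Consider an accepted segment of class $v\le u$. The segments of class $u$ that share a line
with it lie within a window of $3\ell_v$ rows or within a window of $3\ell_v$ columns. Each
useful segment contains a cell of $\sigma$ or $\tau$. By admissibility, the accepted segment
therefore blocks at most $12\ell_v\log n$ useful segments of class $u$. At any draw from class
$u$, the number of blocked useful segments of that class is thus at most
$12(U+1)\delta n\log n\le s/2$.

Hence $J$ dominates a binomial variable with parameters $M_u$ and $p=s/(2N_u)$.
By~\eqref{eq:ratio},
\[
 \E(J+1)^{-1/2}\le\bigl(\E(J+1)^{-1}\bigr)^{1/2}\le(M_up)^{-1/2}
 \le\bigl(8e^{-\lambda_u}\log^6n\bigr)^{1/2}.\qedhere
\]
\end{proof}

\begin{claim}\label{clm:small}
If there are $t$ useful segments in total, where $1\le t\le(U+1)s$, then all $T$ answers
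coincide with probability at most $n^{-5t}$.
\end{claim}

\begin{proof}
Some class $u$ has at least $t/(U+1)$ useful segments. Choose a set $Z$ of
$\min\{\lceil t/(U+1)\rceil,\lfloor\Delta_u/(2\delta)\rfloor\}$ of them, and put
$\theta=M_u|Z|/N_u$. By~\eqref{eq:ratio},
\[
 \min\Bigl\{\frac{\delta t}{4(U+1)\Delta_u},\frac1{16}\Bigr\}\le\theta\le\frac12 .
\]

A fixed segment of class $u$ shares a line with at most $4\Delta_v$ segments of class $v\le u$.
Indeed, at most $\Delta_v$ of them share a row with it, and at most $\Delta_v$ are shorter than
$\ell_v$. Each of the others meets its first or its last column. So a given draw from $Z$
conflicts with another draw from the classes $v\le u$ with probability at most $4(U+1)\delta$.
By inclusion--exclusion over the $M_u$ draws,
\[
 \Pr[J\ge1]\ge\theta\bigl(1-4(U+1)\delta\bigr)-\theta^2/2\ge\theta/2 .
\]
All answers thus coincide with probability at most $e^{-T\theta/4}$. Finally,
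$T\theta/4\ge5t\log n$, because $T\ge n$, $n/\Delta_u\ge\log^6n$ and $t\log n=o(n)$.
\end{proof}

We finish with a union bound over $w$, in the manner of~\cite{ER,Chvatal}. There are at most
$n^{4t}$ possible vectors $w$ with at most $t$ nonzero entries. By Claim~\ref{clm:small}, with
probability $1-o(1)$ the queries detect every nonzero $w$ that has fewer than $s$ useful
segments in each class. This holds simultaneously for all pairs $\sigma,\tau$.

For any other nonzero $w$, let $u$ be the last class with at least $s$ useful segments. The
part of $w$ on the later classes can be chosen in at most $n^{4Us}=e^{o(n)}$ ways. Class $v$
has at most $2ne^{\lambda'_v}$ segments, so the counts of $\tau$ on this class can be chosen in
at most
\[
 \binom{2ne^{\lambda'_v}+\mu n}{\mu n}=\exp\bigl((1+o(1))\mu n\lambda'_v\bigr)
\]
ways. For fixed $\sigma$ and $u$ there are therefore at most
$\exp((1+o(1))\mu n\sum_{v\le u}\lambda'_v)$ choices of $w$. By Claim~\ref{clm:large}, each
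goes undetected with probability at most $\exp(-(1-o(1))T\lambda_u/2)$. By~\eqref{eq:mac}, the
total probability is $o(1)$.

If $\sigma$ is allowed to vary as well, the number of choices is at most squared. This gives
the last assertion of the lemma.
\end{proof}

\end{document}
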